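\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}

\title{Spare capacity of a large-scale flexible service system\\
with unknown and changing parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a service system with several customer classes, several server pools and an arbitrary graph of allowed activities. Arrivals are Poisson and service times are exponential, with means that depend on both the class and the pool. The arrival rates and mean service times are unknown to the controller and change in time at relative speed at most $v$. The load stays below $1-\eps$. We ask how large the spare capacity $\eps$ must be for the queues to remain on the diffusion scale.

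For pools of at least $n$ servers, each serving at most $D$ classes, the worst-case answer is
\[
n^{-1/2}+v^{1/2}+(Dv/n)^{1/3},
\]
up to a logarithmic factor in the last term. We show that (a) this is attained on every activity graph by a non-preemptive policy that knows no rates and no basic activities, and (b) each term is necessary. The second term is necessary on every graph with a cycle, even if all future parameters are known. Only the third term is due to not knowing them. For a fixed graph with a cycle and pool sizes proportional to $r\to\infty$, the critical spare capacity is exactly of order $r^{-1/2}+v^{1/2}$, whether or not the parameters are known.
\end{abstract}

\section{Introduction}

In a flexible service system, the best way to match customers with servers depends on the arrival and service rates. These rates are seldom known, and they do not stay constant. One would like a control that copes with both difficulties, keeps waiting negligible, and needs as few spare servers as possible.

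For known and constant parameters the situation is well understood. A linear program, the \emph{static planning problem} (SPP) \cite{HL}, gives the system load and the optimal routing rates. The activities that it uses are called \emph{basic}, and they typically form a tree. If the pools have sizes of order $r$, then a spare fraction of order $r^{-1/2}$ keeps the queues on the diffusion scale $r^{1/2}$. This is the square-root staffing rule \cite{HW}; see \cite{HAP} for its system-wide form on trees.

Policies that do not know the parameters are called \emph{blind}, and they are harder to construct. Shadow Routing \cite{ST} dispenses with the arrival rates but uses the service rates. Natural load balancing on a known tree can be unstable at its equilibrium point \cite{SY13}. Stolyar and Yudovina \cite{SY12} introduced the Leaf Activity Priority (LAP) policy, which needs only the tree of basic activities. They proved that at a fixed subcritical load its invariant distributions are tight on every scale above $r^{1/2}$. Stolyar reached the scale $r^{1/2}$ in \cite{S15a}, and treated the $N$-system in the Halfin--Whitt regime in \cite{S15b}.

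All of these results concern constant parameters. In that case a controller with unlimited memory could simply estimate everything and solve the SPP once. The stronger reason for wanting a blind policy, stated at the outset of \cite{SY12}, is that the parameters may change. When they do, old observations lose their value, the basic activities change, and an activity that is not being used may have become the right one. To our knowledge it has not been determined how fast a change a large system can follow, or at what cost in capacity.

In this paper we answer this question. Suppose the logarithms of all parameters change at speed at most $v$, and the SPP load is at most $1-\eps$ at all times. Let every pool have at least $n$ servers and serve at most $D$ classes. The spare capacity needed for diffusion-scale queues has three components.
\begin{itemize}
\item \emph{Randomness} costs $n^{-1/2}$, as in square-root staffing.
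\item \emph{Inertia} costs $v^{1/2}$. When the basic activities change, the work in service has to be rearranged, and this takes capacity. On every graph with a cycle, a smaller $\eps$ can force queues of the order of the pool sizes, even if the controller knows all future parameters. On a tree, such a controller needs at most order $v$.
\item \emph{Ignorance} costs $(Dv/n)^{1/3}$. With a smaller $\eps$, every blind policy can be made unstable.
\end{itemize}
Our main contribution is a blind policy, \emph{Regularized Static Planning} (RSP), for which the sum of these three terms suffices, with a logarithmic factor in the third. Its guarantee holds for every graph, for each pool separately, and at all large times. It needs no resource pooling or nondegeneracy condition, and its constants do not depend on the numbers of classes and pools. One consequence is that blindness costs at most a constant factor when $D$ is somewhat smaller than $\sqrt n$, and can cost much more when $D\gg\sqrt n$.

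The main difficulty is that exploration must not overload any pool, even briefly. A guarantee averaged over pools or over time is not enough. Inertia also prevents the controller from changing its routing often, so it must explore many activities in parallel. RSP solves a regularized SPP that gives each activity a flow inversely proportional to the square of its reduced cost. The key step, Lemma~\ref{lem-price}, compares the resulting dual prices with an arbitrary other price vector. It shows that one round of observations reduces the error of the plan by a constant factor in the most loaded pool.

Several ingredients come from earlier work. The square-root regularizer was introduced for bandit problems in \cite{AB}. Exploration weighted by inverse gaps goes back to \cite{AL}, and an induction over epochs that compares estimated and true gaps is used in \cite{SX}. The exponent $1/3$ is that of nonstationary bandits \cite{BGZ}, and our third lower bound adapts the change of measure of \cite{ACFS,BGZ}. The lag of offered load behind the arrival rate is classical \cite{EMW}. Our queue estimate uses a workload function and an infinite-server comparison, in the manner of \cite{GS}.

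The closest results on queues with unknown, changing service rates are those of Yang, Srikant and Ying \cite{YSY} and Huang, Golubchik and Huang \cite{HGH}. They give sufficient conditions for stability, together with queue length bounds. The bounds of \cite{YSY} grow faster than the number of servers, and \cite{HGH} treats one server, so neither reaches the diffusion scale of a many-server system. For unknown time-varying load on identical pools see \cite{GBL}, and for nonstationary bandits with cumulative resource constraints see \cite{LJL}.

Section~\ref{sec-model} defines the model and the policy, and Section~\ref{sec-main} states the results. Section~\ref{sec-plan} shows that the plans computed by RSP are feasible for the true parameters; this is the core of the paper. Section~\ref{sec-queue} deduces the queue bounds. The lower bounds are proved in Section~\ref{sec-lower}, and the critical spare capacity is identified in Section~\ref{sec-cor}.

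\section{Model}\label{sec-model}

\subsection{The model; static planning problem}

There are finitely many customer classes $i$ and server pools $j$. The set $\CE$ of activities $(ij)$ is the edge set of an arbitrary bipartite graph without isolated vertices. Let $\CS(i)=\{j:(ij)\in\CE\}$ and $\CC(j)=\{i:(ij)\in\CE\}$. Pool $j$ has $n_j$ servers, and
\[
n=\min_j n_j,\qquad N=\sum_j n_j,\qquad D=\max_j|\CC(j)|.
\]

Fix a constant $\kappa\ge9$. An \emph{environment} is a set of deterministic functions $\lambda_i(t)>0$ and $m_{ij}(t)\in[1,\kappa]$, $t\ge0$. Class $i$ customers arrive as a Poisson process of rate $\lambda_i(t)$. A class $i$ customer who arrives at time $t$ and is served in pool $j$ has an exponential service time with mean $m_{ij}(t)$. The system starts empty, and customers do not abandon.

A \emph{flow} for a vector $\lambda=(\lambda_i)$ is a vector $x=(x_{ij})\ge0$, indexed by $\CE$, with $\sum_jx_{ij}=\lambda_i$ for all $i$. The value of the SPP is
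\[
\rho(\lambda,m)=\min_{\text{flows }x}\ \max_j\ \frac1{n_j}\sum_i m_{ij}x_{ij}.
\]
By linear programming duality,
\begin{equation}\label{eq-dual}
\rho(\lambda,m)=\max\Bigl\{\sum_i\lambda_i\min_{j\in\CS(i)}q_jm_{ij}:\ q\ge0,\ \sum_jq_jn_j=1\Bigr\}.
\end{equation}

Let $v\ge0$ and $0<\eps\le1/2$. An environment is \emph{$(v,\eps)$-admissible} if all the functions $\log\lambda_i(\cdot)$ and $\log m_{ij}(\cdot)$ are $v$-Lipschitz, and $\rho(\lambda(t),m(t))\le1-\eps$ for all $t$. This implies $\sum_i\lambda_i(t)\le N$.

A \emph{policy} decides, from the history of arrivals and service completions, when and where each customer starts service. It may randomize and may leave servers idle, but it may not interrupt a service. A \emph{blind} policy may depend on the graph, the pool sizes, $\kappa$, $v$ and $\eps$. An \emph{informed} policy may also depend on the whole environment, including its future.

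Let $Q(t)$ be the total number of waiting customers, and
\[
\ov Q=\limsup_{H\to\infty}\frac1H\int_0^H\BE Q(t)\,dt .
\]
The \emph{critical spare capacity} $\eps_{\rm blind}(v)$ is the infimum of those $\eps$ for which some blind policy achieves
\begin{equation}\label{eq-goal}
\ov Q\le\sum_j\sqrt{n_j}
\end{equation}
in every $(v,\eps)$-admissible environment. We set it to $1/2$ if there is no such $\eps$. The quantity $\eps_{\rm informed}(v)\le\eps_{\rm blind}(v)$ is defined in the same way for informed policies.

\subsection{Regularized static planning (RSP) policy}

The policy has a large constant $C_1$ and a small constant $c_1$, both depending only on $\kappa$. Put
\[
\eta=c_1\eps,\qquad L=\log\frac{ND}{\eta},\qquad
T=C_1\Bigl(\frac1\eta+\frac{DL^3}{n\eta^2}\Bigr),\qquad
b_j=\frac{n_j}D,\qquad B_i=\sum_{j\in\CS(i)}b_j .
\]
\emph{Period} $k\ge0$ is the interval $[kT,(k+1)T)$. At its start the controller holds upper estimates $\bar\lambda^k=(\bar\lambda^k_i)$ of the arrival rates and $u^k=(u^k_{ij})$ of the mean service times. Initially $\bar\lambda^0_i=3\eta B_i$ and $u^0_{ij}=\kappa$.

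\medskip\noindent{\bf Planning.}
Given $(\bar\lambda,u)$, let
\[
\psi_j(x)=\sum_iu_{ij}x_{ij},\qquad
\tilde\psi_j(x)=\psi_j(x)-2\eta\sum_iu_{ij}\sqrt{b_jx_{ij}} .
\]
The \emph{plan} for $(\bar\lambda,u)$ is the flow $x$ for $\bar\lambda$ that solves
\begin{equation}\label{eq-plan}
\min\ \sum_j\tilde\psi_j(x)\quad\text{subject to}\quad
\tilde\psi_j(x)\le\bigl(\rho(\bar\lambda,u)+\eta\bigr)n_j\quad\text{for all }j .
\end{equation}
This program is feasible and strictly convex. Plan $k$, denoted $x^k$, is the plan for $(\bar\lambda^k,u^k)$. Its routing probabilities are $p^k_{ij}=x^k_{ij}/\bar\lambda^k_i$. Plan $-1$ is a copy of plan $0$.

\medskip\noindent{\bf Routing.}
A customer arriving at time $(k+s)T$, $0\le s<1$, uses plan $k$ with probability $s$ and plan $k-1$ otherwise. The customer is sent at once to a pool drawn from that plan's routing probabilities, and waits there if necessary.

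\medskip\noindent{\bf Scheduling.}
A customer who arrives in the first half of period $k$ and uses plan $k$ is marked, with probability $1/(8\kappa^2)$, as a \emph{probe} of period $k$. No server idles while its pool has a queue. Probes of the current period are taken first, and otherwise customers are taken in order of arrival.

\medskip\noindent{\bf Estimation.}
Let $A_i$ be the number of class $i$ arrivals in period $k$, and $\Pi_{ij}$ the number of its probes on activity $(ij)$. If $\Pi_{ij}=0$, or if one of these probes has not started service by time $(k+1)T-1$, put $\hat u^k_{ij}=\infty$. Otherwise choose $\hat m_{ij}\in[1,\kappa]$ so that $e^{-1/\hat m_{ij}}$ is closest to the fraction of these probes whose service time exceeds $1$, and put $\hat u^k_{ij}=\hat m_{ij}+14\kappa^2\sqrt{L/\Pi_{ij}}$. Then
\begin{equation}\label{eq-update}
\bar\lambda^{k+1}_i=(1+4\eta)\frac{A_i}T+3\eta B_i,\qquad
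u^{k+1}_{ij}=\min\{\kappa,\ e^\eta u^k_{ij},\ e^\eta\hat u^k_{ij}\}.
\end{equation}
In particular, $\bar\lambda^k_i\ge3\eta B_i$ and $u^k_{ij}\in[1,\kappa]$ always hold.

\subsection{Basic notation}

Sums over $i$, $j$ or $(ij)$ are restricted to activities in $\CE$. Under RSP, $X_j(t)$ is the number of customers at pool $j$, and $Q_j(t)=(X_j(t)-n_j)^+$ is its queue. We write $\lambda^k=\lambda(kT)$ and $m^k=m(kT)$, with $\lambda^{-1}=\lambda^0$ and $m^{-1}=m^0$.

The letters $C$ and $c$ denote positive constants that depend only on $\kappa$ and may change from line to line. Within the proofs they do not depend on $C_1$ or $c_1$. We first choose $C_1$ large and then $c_1$ small. Thus $\eta$ is as small, and $L$ as large, as we need.

\section{Main results}\label{sec-main}

\begin{theorem}\label{th-upper}
There are constants $C,c>0$, depending only on $\kappa$, such that the following holds for every graph and all pool sizes.\\
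(i) Suppose that
\begin{equation}\label{eq-cond}
\eps\ \ge\ C\Bigl(\sqrt v+\Bigl(\frac{Dv}n\Bigr)^{1/3}\log\frac{ND}\eps\Bigr).
\end{equation}
Then under RSP, in every $(v,\eps)$-admissible environment, for every pool $j$ and $z\ge0$,
\begin{align}
\limsup_{t\to\infty}\BP\{X_j(t)\ge n_j+z\}&\le
C\Bigl(1+\frac1{\eps\sqrt{n_j}}\Bigr)e^{-c\eps^2n_j-c\eps z}+\Bigl(\frac\eps N\Bigr)^{10},\label{eq-tail}\\
\limsup_{t\to\infty}\BE Q_j(t)&\le
\frac C\eps\Bigl(1+\frac1{\eps\sqrt{n_j}}\Bigr)e^{-c\eps^2n_j}+\Bigl(\frac\eps N\Bigr)^{10}.\label{eq-mean}
\end{align}
(ii) An informed policy achieves \eqref{eq-tail} and \eqref{eq-mean} under the weaker condition $\eps\ge C\sqrt v$.
\end{theorem}

Thus, under \eqref{eq-cond}, the queues are of order at most $\sqrt{n_j}$ in the Halfin--Whitt regime, where $\eps\sqrt{n_j}$ is constant. When $\eps\sqrt{n_j}\to\infty$, the probability that pool $j$ has no idle server vanishes.

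\begin{theorem}\label{th-lower}
There are absolute constants $c>0$ and $D_0$ such that the following holds.\\
(i) In any system, if $\eps\le N^{-1/2}$, there is a constant admissible environment in which every policy has $\ov Q\ge c/\eps$.\\
(ii) Suppose the graph contains a cycle, and let $\zeta=n/(DN)$. If $v\le c\zeta^3$ and $\eps\le c\zeta^{3/2}\sqrt v$, there is a $(v,\eps)$-admissible environment in which every informed policy has $\ov Q\ge c\zeta N$.\\
(iii) Consider the complete bipartite graph with $D\ge D_0$ classes and $D$ pools of $n$ servers each. If $Dv\le n$ and $\eps\le c(Dv/n)^{1/3}$, then for every blind policy there is a $(v,\eps)$-admissible environment in which $\ov Q=\infty$.
\end{theorem}

\begin{coroll}\label{cor}
(a) Fix a graph, and let $n_j=\lfloor\beta_jr\rfloor$ with fixed $\beta_j>0$. If the graph contains a cycle, then for all large $r$ and small $v$
\[
\eps_{\rm informed}(v)\asymp\eps_{\rm blind}(v)\asymp r^{-1/2}+\sqrt v .
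\]
If it is a forest, then $\eps_{\rm informed}(v)=O(r^{-1/2}+v)$. The implied constants depend only on the graph, $(\beta_j)$ and $\kappa$.\\
(b) Let $n\ge C$, $D\ge2$ and $v\le\min\{c,n/D\}$. Take suprema over all systems with at most $nD$ servers in which every pool has at least $n$ servers and serves at most $D$ classes. Then $\sup\eps_{\rm informed}(v)\asymp n^{-1/2}+\sqrt v$, and
\[
c\Bigl(\frac1{\sqrt n}+\sqrt v+\Bigl(\frac{Dv}n\Bigr)^{1/3}\Bigr)\le\sup\eps_{\rm blind}(v)\le
C\Bigl(\frac1{\sqrt n}+\sqrt v+\Bigl(\frac{Dv}n\Bigr)^{1/3}\log(nD)\Bigr).
\]
Here all constants depend only on $\kappa$.
\end{coroll}

\begin{remark}\label{rem-free}
By the weighted inequality of arithmetic and geometric means,
\begin{equation}\label{eq-amgm}
(Dv/n)^{1/3}\le(D/\sqrt n)^{1/3}\,(n^{-1/2}+\sqrt v).
\end{equation}
So in (b) the blind and informed values have the same order, for every $v$, when $D\log^3(nD)\le\sqrt n$. If $D\gg\sqrt n$, they have different orders at $v=1/n$.
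\end{remark}

\begin{remark}
Unlike LAP, RSP is not a function of the current occupancies and queues alone. It stores a bounded amount of numerical data per activity. The lower bounds apply to policies with any amount of memory. We do not know whether the logarithm in \eqref{eq-cond} is needed, and we do not determine the exact order of $\eps_{\rm blind}$ on forests.
\end{remark}

\section{Feasibility of the plans}\label{sec-plan}

If the constant in \eqref{eq-cond} is large enough, then \eqref{eq-cond} implies
\begin{equation}\label{eq-drift}
vT\le\eta .
\end{equation}
Each parameter then changes by a factor of at most $e^\eta$ in one period. We assume \eqref{eq-drift} and admissibility throughout this section.

\subsection{Prices}

In this subsection we fix $\bar\lambda$ and $u\in[1,\kappa]^\CE$ with $\bar\lambda_i\ge3\eta B_i$ for all $i$ and $\hat\rho:=\rho(\bar\lambda,u)\le2\kappa$. Let $x$ be their plan. Put $\bar q=4\kappa N/\eta$, and note that $\log(2\kappa\bar q)\le2L$.

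\begin{lemma}\label{lem-plan}
We have $\psi_j(x)\le(\hat\rho+C\eta)n_j\le3\kappa n_j$ for all $j$. All $x_{ij}$ are positive, and there are prices $q^\circ_j\in[1,\bar q]$ and $\nu^\circ_i\in[1/2,\kappa\bar q]$ such that
\begin{equation}\label{eq-kkt}
g_{ij}:=\eta\sqrt{b_j/x_{ij}}=1-\frac{\nu^\circ_i}{q^\circ_ju_{ij}},\qquad(ij)\in\CE .
\end{equation}
In particular $g_{ij}<1$, that is, $x_{ij}>\eta^2b_j$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-bonus}
2\eta\sum_iu_{ij}\sqrt{b_jx_{ij}}\le2\eta\sqrt{\kappa n_j\psi_j(x)}\le\eta(\kappa n_j+\psi_j(x)).
\end{equation}
Hence $\tilde\psi_j(x)\ge(1-\eta)\psi_j(x)-\eta\kappa n_j$, and the constraint in \eqref{eq-plan} gives the first claim.

An optimal flow $x'$ of the SPP for $(\bar\lambda,u)$ satisfies $\tilde\psi_j(x')\le\hat\rho n_j$. So the constraints in \eqref{eq-plan} have Lagrange multipliers, which we write as $q^\circ_j-1\ge0$. Evaluating the Lagrangian at $x'$ gives
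\[
\sum_j(q^\circ_j-1)\eta n_j\le\sum_j\tilde\psi_j(x')-\sum_j\tilde\psi_j(x)\le3\kappa N ,
\]
so $q^\circ_j\le\bar q$. The plan minimizes $\sum_jq^\circ_j\tilde\psi_j$ over all flows for $\bar\lambda$. The square root has infinite slope at $0$, so all $x_{ij}>0$, and the derivative $q^\circ_ju_{ij}(1-g_{ij})$ takes a common value $\nu^\circ_i\le\kappa\bar q$ over $j\in\CS(i)$. For some $j\in\CS(i)$ we have $x_{ij}\ge\bar\lambda_ib_j/B_i\ge3\eta b_j$. For this $j$, $g_{ij}\le1/2$, and so $\nu^\circ_i\ge1/2$.
\end{proof}

By \eqref{eq-kkt}, $g_{ij}$ is the relative reduced cost of activity $(ij)$. It will also measure how poorly that activity is sampled. The next lemma says that a good flow makes little use of poorly sampled activities. The important point is that both the quality of the flow and its use of such activities are measured in arbitrary prices $q$, which need not be close to $q^\circ$.

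\begin{lemma}\label{lem-price}
Let $y$ be any flow for $\bar\lambda$, and let $q_j\in[1,\bar q]$ be any prices. Put
\[
M=\sum_jq_jn_j,\qquad\nu_i=\min_{j\in\CS(i)}q_ju_{ij},\qquad
\Gamma=\sum_jq_j\max\{\psi_j(x),\psi_j(y)\}-\sum_i\bar\lambda_i\nu_i .
\]
Then
\[
\sum_{(ij)}q_ju_{ij}y_{ij}\,g_{ij}\le CL(\Gamma+\eta M).
\]
\end{lemma}

\begin{proof}
For a flow $w\in\{x,y\}$ let $f^w_{ij}=q_ju_{ij}w_{ij}$. Then $\sum_if^w_{ij}=q_j\psi_j(w)$ and $\sum_jf^w_{ij}\ge\bar\lambda_i\nu_i$. By the definition of $\Gamma$,
\begin{equation}\label{eq-cost}
0\le\sum_{(ij)}f^w_{ij}-\sum_i\bar\lambda_i\nu_i\le\Gamma .
\end{equation}
Using $|a-a'|=2\max\{a,a'\}-a-a'$ for the pools, and \eqref{eq-cost} for the classes, we get
\begin{equation}\label{eq-marg}
\sum_j\Bigl|\sum_i(f^y_{ij}-f^x_{ij})\Bigr|\le2\Gamma,\qquad
\sum_i\Bigl|\sum_j(f^y_{ij}-f^x_{ij})\Bigr|\le2\Gamma .
\end{equation}

Let $G_{ij}=-\log(1-g_{ij})$. By \eqref{eq-kkt},
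\[
G_{ij}=\log\frac{q^\circ_ju_{ij}}{\nu^\circ_i}
=\log\frac{q^\circ_j}{q_j}-\log\frac{\nu^\circ_i}{\nu_i}+\log\frac{q_ju_{ij}}{\nu_i}.
\]
Each of these four logarithms is at most $2L$ in absolute value, and the last one is nonnegative. Multiply by $f^y_{ij}-f^x_{ij}$ and sum over $\CE$. The first term on the right depends only on $j$ and the second only on $i$, so by \eqref{eq-marg} they contribute at most $8L\Gamma$. For the third term we drop the part with $f^x$, and use $a\log a\le(a-1)(1+\log a)$ with $a=q_ju_{ij}/\nu_i\ge1$:
\[
\sum_{(ij)}f^y_{ij}\log\frac{q_ju_{ij}}{\nu_i}\le(1+2L)\sum_{(ij)}y_{ij}(q_ju_{ij}-\nu_i)\le(1+2L)\Gamma .
\]
Therefore $\sum f^y_{ij}G_{ij}\le\sum f^x_{ij}G_{ij}+(1+10L)\Gamma$.

Finally, $g_{ij}\le G_{ij}\le(1+G_{ij})g_{ij}\le(1+2L)g_{ij}$. By \eqref{eq-bonus} and Lemma~\ref{lem-plan},
\[
\sum_{(ij)}f^x_{ij}g_{ij}=\eta\sum_jq_j\sum_iu_{ij}\sqrt{b_jx_{ij}}\le C\eta M .\qedhere
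\]
\end{proof}

\subsection{Accuracy of the estimates}

We add a superscript $h$ to quantities associated with plan $h$, and write $\hat\rho_h=\rho(\bar\lambda^h,u^h)$. Call $\bar\lambda^h$ \emph{correct} if
\begin{equation}\label{eq-correct}
\lambda^h_i\le\bar\lambda^h_i\le\lambda^h_i+8\eta(\lambda^h_i+B_i)\quad\text{for all }i .
\end{equation}
In that case $\hat\rho_h\le2\kappa$, so Lemmas~\ref{lem-plan} and \ref{lem-price} apply to plan $h$. Indeed, if $y$ is an optimal flow for $(\lambda^h,m^h)$, then $(1+8\eta)y_{ij}+8\eta b_j$ dominates a flow for $\bar\lambda^h$ and sums to at most $2n_j$ at pool $j$.

Call period $h\ge0$ \emph{accurate} if the following three statements hold. The constant $C_2$ depends only on $\kappa$ and is fixed in the next proof.
\begin{itemize}
\item[(A1)] $\bar\lambda^{h+1}$ is correct.
\item[(A2)] $e^\eta\hat u^h_{ij}\ge m^{h+1}_{ij}$ for all $(ij)$.
\item[(A3)] If $\bar\lambda^h$ is correct, then for all $(ij)$ with $\lambda^h_i\ge\eta B_i$,
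\[
u^{h+1}_{ij}\le m^{h+1}_{ij}+C_2\eta+\frac{C_2}{\sqrt{C_1}\,L}\,g^h_{ij}.
\]
\end{itemize}

\begin{lemma}\label{lem-acc}
Given any history up to time $hT$, period $h$ is accurate with probability at least $1-e^{-40L}$.
\end{lemma}

\begin{proof}
There are at most $ND\le e^L$ activities, and $\eta^2Tn/D\ge C_1L^3$.

(A1). The count $A_i$ is Poisson, with a mean $a$ that is within a factor $e^\eta$ of $T\lambda^{h+1}_i$. By the Chernoff bound, $|A_i-a|\le\eta(a+TB_i)$ except with probability $2e^{-\eta^2TB_i/4}\le2e^{-C_1L^3/4}$. Substituting this in \eqref{eq-update} gives \eqref{eq-correct} for $h+1$.

(A2). Draw the service time of each probe when it arrives. Routing and marking in period $h$ do not depend on these draws. Let $[m^-,m^+]$ be the range of $m_{ij}(\cdot)$ over the period. Given their arrival times, the probes on $(ij)$ have service times exceeding $1$ independently, with probabilities in $[e^{-1/m^-},e^{-1/m^+}]$. By Hoeffding's inequality, the fraction that do so is within $5\sqrt{L/\Pi_{ij}}$ of this interval, except with probability $2e^{-50L}$. The derivative of $e^{-1/m}$ on $[1,\kappa]$ is at least $1/(e\kappa^2)$. Hence, outside this exceptional event, a finite $\hat u^h_{ij}$ satisfies
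\begin{equation}\label{eq-hoeff}
m^-\le\hat u^h_{ij}\le m^++28\kappa^2\sqrt{L/\Pi_{ij}} .
\end{equation}
The left inequality gives (A2).

(A3). Let $\bar\lambda^h$ be correct. The counts $\Pi_{ij}$ are independent and Poisson, with means within a factor $e^\eta$ of $\lambda^h_ip^h_{ij}T/(64\kappa^2)$.

We first show that the probes start in time, however long the queue is. By Lemma~\ref{lem-plan}, $\sum_i\lambda^h_ip^h_{ij}\le3\kappa n_j$, so the mean number of probes at pool $j$ is at most $n_jT/(16\kappa)$. No probes arrive after the middle of the period. While one is waiting, completions at the pool have intensity at least $n_j/\kappa$, and each completion starts a probe. Compare both the number of probes and the number of completions in a time $T/4$ with $n_jT/(8\kappa)$. This shows that all probes at pool $j$ have started by time $(h+3/4)T\le(h+1)T-1$, except with probability $2e^{-cnT}$.

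If $\lambda^h_i\ge\eta B_i$, then $\bar\lambda^h_i\le10\lambda^h_i$. So the mean of $\Pi_{ij}$ is at least $cTx^h_{ij}$, and $Tx^h_{ij}\ge T\eta^2b_j\ge C_1L^3$. Except with probability $e^{-cC_1L^3}$, $\Pi_{ij}$ is at least half its mean, and then
\[
\sqrt{\frac L{\Pi_{ij}}}\le C\sqrt{\frac L{Tx^h_{ij}}}=Cg^h_{ij}\sqrt{\frac L{\eta^2Tb_j}}\le\frac{Cg^h_{ij}}{\sqrt{C_1}\,L}.
\]
Together with \eqref{eq-hoeff} and \eqref{eq-update}, this gives (A3) for a suitable $C_2$. A union bound completes the proof, provided $C_1$ is large.
\end{proof}

\subsection{Contraction of the planning error}

Call plan $k$ \emph{safe} if
\begin{equation}\label{eq-safe}
\sum_i\lambda^k_ip^k_{ij}m^k_{ij}\le(1-3\eps/4)n_j\quad\text{for all }j .
\end{equation}
Let $k_0=\lceil\log_2(1/\eta)\rceil$ and $K=\lceil\eta^{-1}\log\kappa\rceil+k_0^2+1\le C/\eta$.

\begin{prop}\label{prop-safe}
If $k\ge K$ and periods $k-K,\dots,k-1$ are accurate, then plan $k$ is safe.
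\end{prop}

\begin{proof}
Put $e_h=(\hat\rho_h-1+\eps)^+$. The main claim is that, for any $k>k_0$ such that periods $k-k_0-1,\dots,k-1$ are accurate,
\begin{equation}\label{eq-contract}
e_k\le C\eta+\tfrac13\max_{1\le l\le k_0}e_{k-l}.
\end{equation}
To prove it we may assume $\hat\rho_k\ge1-\eps$. In Steps 1--3, $h=k-l$ with $0\le l\le k_0$. Then $\bar\lambda^h$ is correct and $l\eta\le1$, so
\begin{equation}\label{eq-lam}
-l\eta\lambda^k_i\le\bar\lambda^h_i-\lambda^k_i\le C\eta(l+1)(\lambda^k_i+B_i).
\end{equation}

\emph{Step 1: a comparison flow.}
Call class $i$ \emph{light} if $\lambda^k_i<3\eta B_i$. Take an optimal flow for $(\lambda^k,m^k)$, and reroute each light class so that it sends $\lambda^k_ib_j/B_i\le3\eta b_j$ to pool $j$. The resulting flow $y$ satisfies
\begin{equation}\label{eq-y}
\sum_im^k_{ij}y_{ij}\le(1-\eps+3\kappa\eta)n_j,\qquad\sum_i(y_{ij}+b_j)\le3n_j .
\end{equation}
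We turn $y$ into a flow $y^h$ for $\bar\lambda^h$. If $\bar\lambda^h_i\le\lambda^k_i$, scale the flow of class $i$ down. Otherwise distribute the excess in proportion to $y_{ij}+b_j$. By \eqref{eq-lam} and \eqref{eq-y},
\begin{equation}\label{eq-yh}
\sum_i|y^h_{ij}-y_{ij}|\le C\eta(l+1)n_j .
\end{equation}

\emph{Step 2: test prices.}
Let $q'$ attain the maximum in \eqref{eq-dual} for $(\bar\lambda^k,u^k)$, and put $q_j=1+Nq'_j/\eta\in[1,\bar q]$. Then $M:=\sum_jq_jn_j=(1+\eta)N/\eta$. Let $\nu^h_i=\min_jq_ju^h_{ij}$ and $V_h=\sum_i\bar\lambda^h_i\nu^h_i$. We have
\begin{equation}\label{eq-Vk}
V_k\ge\hat\rho_kN/\eta\ge(\hat\rho_k-C\eta)M .
\end{equation}
The same prices are nearly optimal in the earlier periods. Indeed, \eqref{eq-update} gives $\nu^h_i\ge e^{-l\eta}\nu^k_i$, and \eqref{eq-y} gives
\[
\sum_i(\lambda^k_i+B_i)\nu^k_i\le\kappa\sum_{(ij)}q_j(y_{ij}+b_j)\le CM .
\]
With \eqref{eq-lam} and \eqref{eq-Vk}, these imply
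\begin{equation}\label{eq-Vh}
V_h\ge\bigl(1-\eps-C\eta(l+1)\bigr)M .
\end{equation}

\emph{Step 3: the recursion.}
Measure the error of $u^h$ by
\[
E_h=\frac1M\sum_{(ij)}q_jy_{ij}(u^h_{ij}-m^k_{ij})^+\le C .
\]
By \eqref{eq-y} and \eqref{eq-yh},
\begin{equation}\label{eq-load}
\psi^h_j(y^h)\le\bigl(1-\eps+C\eta(l+1)\bigr)n_j+\sum_iy_{ij}(u^h_{ij}-m^k_{ij})^+ .
\end{equation}
Since $V_k\le\sum_jq_j\psi^k_j(y^k)$, the case $l=0$ together with \eqref{eq-Vk} gives
\begin{equation}\label{eq-ek}
e_k\le E_k+C\eta .
\end{equation}

Now let $l\ge1$, and apply Lemma~\ref{lem-price} to plan $h$, the flow $y^h$ and the prices $q$. By Lemma~\ref{lem-plan}, $\psi^h_j(x^h)\le(1-\eps+e_h+C\eta)n_j$. With \eqref{eq-load} and \eqref{eq-Vh}, this gives $\Gamma\le M(e_h+E_h+C\eta(l+1))$. Using $u^h_{ij}\ge1$, $g^h_{ij}<1$ and \eqref{eq-yh}, we conclude that
\begin{equation}\label{eq-gap}
\frac1M\sum_{(ij)}q_jy_{ij}g^h_{ij}\le CL\bigl(e_h+E_h+\eta(l+1)\bigr).
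\end{equation}
The light classes contribute at most $3\kappa\eta$ to $E_{h+1}$. Every other class has $\lambda^h_i\ge\eta B_i$, so (A3) applies to it. Also $|m^{h+1}_{ij}-m^k_{ij}|\le C\eta l$. Hence \eqref{eq-gap} yields
\[
E_{h+1}\le C\eta(l+1)+\frac C{\sqrt{C_1}}\bigl(e_h+E_h+\eta(l+1)\bigr)\le C\eta(l+1)+\tfrac14(e_h+E_h),
\]
if $C_1$ is large. Iterating over $l=1,\dots,k_0$ and using $4^{-k_0}\le\eta$, we get
\[
E_k\le C\eta+\sum_{l=1}^{k_0}4^{-l}e_{k-l}.
\]
With \eqref{eq-ek}, this proves \eqref{eq-contract}.

\emph{Step 4: conclusion.}
Under the hypothesis of the proposition we may iterate \eqref{eq-contract} $k_0$ times. Since $e_h\le2\kappa$ whenever $\bar\lambda^h$ is correct, we obtain $e_k\le C\eta+2\kappa3^{-k_0}\le C\eta$.

By \eqref{eq-update}, $u^k_{ij}$ is the minimum of $\kappa$ and the numbers $e^{l\eta}\hat u^{k-l}_{ij}$, $1\le l\le k$. For $l\le K$ these numbers are at least $m^k_{ij}$, by (A2) and \eqref{eq-drift}. For $l>K$ they are at least $\kappa$. So $u^k\ge m^k$. Also $\bar\lambda^k\ge\lambda^k$. The left side of \eqref{eq-safe} is therefore at most $\psi^k_j(x^k)\le(1-\eps+C\eta)n_j$, and \eqref{eq-safe} follows when $c_1$ is small.
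\end{proof}

\section{Proof of Theorem~\ref{th-upper}}\label{sec-queue}

Fix a pool $j$. Call a customer \emph{regular} if the plan that it uses is safe, and \emph{irregular} otherwise. Whether plan $k$ is safe is determined at time $kT$. Let $\chi(t)$ be the indicator that one of the two plans in use at time $t$ is unsafe. Irregular customers then arrive with intensity at most $N\chi(t)$.

Let $\xi_i(t)$ be the intensity of regular class $i$ arrivals to pool $j$; it is a predictable process. Define
\begin{gather*}
a(t)=\sum_i\xi_i(t)m_{ij}(t),\qquad
\ov X(t)=\sum_i\int_0^t\xi_i(s)e^{-(t-s)/m_{ij}(s)}\,ds,\\
\ov W(t)=\sum_i\int_0^t\xi_i(s)m_{ij}(s)e^{-(t-s)/m_{ij}(s)}\,ds .
\end{gather*}
Thus $a$ is the rate at which regular work arrives, $\ov X$ is the offered load, and $\ov W'=a-\ov X$.

\subsection{Offered load}

\begin{lemma}\label{lem-offered}
On every sample path and for all $t$,
\begin{equation}\label{eq-offered}
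a(t)\le n_j,\qquad\ov X(t)\le(1-\eps/2)n_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_k(t)=(1-|t/T-k-1|)^+$, which for $t\ge0$ is the probability of using plan $k$. These functions are $1/T$-Lipschitz and sum to $1$ on $[0,\infty)$. Almost every point lies in at most two of their supports. On the support of $\sigma_k$ we have $\lambda_i(\cdot)\le e^{2\eta}\lambda^k_i$ and $m_{ij}(\cdot)\le e^{2\eta}m^k_{ij}\le2\kappa$. By \eqref{eq-safe}, $a(t)\le e^{4\eta}(1-3\eps/4)n_j\le n_j$.

Similarly, the contribution of a safe plan $k$ to $\ov X(t)$ is at most
\[
e^{4\eta}\sum_i\lambda^k_ip^k_{ij}m^k_{ij}\int_0^\infty\sigma_k\bigl(t-e^{2\eta}m^k_{ij}z\bigr)e^{-z}\,dz .
\]
The value of $\sigma_k$ in the integrand is at most $\sigma_k(t)$ plus $1/T$ times the length of $[t-2\kappa z,t]\cap\operatorname{supp}\sigma_k$. This bound does not depend on $i$, and its sum over $k$ is at most $1+4\kappa z/T$. Since $T\ge1/\eta$,
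\[
\ov X(t)\le e^{4\eta}(1+4\kappa\eta)(1-3\eps/4)n_j\le(1-\eps/2)n_j .\qedhere
\]
\end{proof}

\subsection{A single pool}

Let $\alpha=1/(56\kappa^3)$ and $d=\alpha\eps n_j$. We account for irregular customers through the process
\[
R(t)=\sup_{0\le s\le t}\int_s^t\bigl(2\kappa N\chi(s')-d\bigr)\,ds' .
\]
It is nonnegative and absolutely continuous, with $R'\ge2\kappa N\chi-d$.

\begin{prop}\label{prop-pool}
Suppose that \eqref{eq-offered} always holds, that irregular customers arrive with intensity at most $N\chi(t)$, and that no server of pool $j$ idles while the pool has a queue. Then for all $t,z\ge0$,
\[
\BP\{X_j(t)-R(t)\ge n_j+z\}\le C\Bigl(1+\frac1{\eps\sqrt{n_j}}\Bigr)e^{-c\eps^2n_j-c\eps z}.
\]
\end{prop}

\begin{proof}
Write $X=X_j$, and let $W$ be the sum of the mean service times of the customers at the pool. Give each regular customer, of mean $m$ say, a \emph{shadow} that is born on arrival and dies at rate $1/m$. While the customer waits, the shadow uses its own clock. If the shadow is still alive when service starts, the two end together. Let $X^\infty$ be the number of live shadows and $W^\infty$ the sum of their means. Every live shadow belongs to a customer who is present, so
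\begin{equation}\label{eq-shadow}
0\le(W-W^\infty)/\kappa\le X-X^\infty\le W-W^\infty .
\end{equation}

\emph{Fluctuations of the shadows.}
Let $U=|X^\infty-\ov X|+|W^\infty-\ov W|$. Fix $t$ and a bounded function $f(m)$. For $s\le t$, the product over the shadows alive at time $s$ of
\[
1+(e^{f(m)}-1)e^{-(t-s)/m},
\]
multiplied by
\[
\exp\Bigl(-\sum_i\int_0^s\xi_i(s')\bigl(e^{f(m_{ij}(s'))}-1\bigr)e^{-(t-s')/m_{ij}(s')}\,ds'\Bigr),
\]
is a nonnegative local martingale. Indeed, the time derivative of each factor cancels its expected change due to death, and the exponential compensates the births. So its mean at $s=t$ is at most $1$. Take the four functions $f(m)=\gamma(\pm1\pm m)$, and use $e^f-1-f\le f^2$ for $|f|\le1$ together with $\ov X(t)\le n_j$. This gives
\begin{equation}\label{eq-U}
\BE e^{\gamma U(t)}\le4e^{4\kappa^2\gamma^2n_j},\qquad0\le\gamma\le1/(2\kappa).
\end{equation}
In particular $\BE U(t)^2\le Cn_j$.

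\emph{Workload.}
Let $Z=W-\ov W-R$. By \eqref{eq-shadow},
\begin{equation}\label{eq-XZ}
Z/\kappa-U\le X-\ov X\le Z+R+U .
\end{equation}
Put $\theta=\alpha\eps/(2\kappa)$, so that $2\theta\kappa n_j=d$. The drift of $e^{\theta Z}$, divided by $\theta e^{\theta Z}$, is the sum of the following contributions:
\begin{itemize}
\item at most $a+\theta\kappa n_j$ from regular arrivals;
\item at most $2\kappa N\chi$ from irregular arrivals;
\item at most $-\min\{X,n_j\}+\theta\kappa n_j$ from departures;
\item at most $\ov X-a+d-2\kappa N\chi$ from $\ov W$ and $R$.
\end{itemize}
The sum is at most $\max\{\ov X-n_j,\ \ov X-X\}+2d$. If $Z\ge\kappa(U+3d)$, this is at most $-d$, by \eqref{eq-offered} and \eqref{eq-XZ}. In every case it is at most $U+2d$, because $X\ge X^\infty$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\BE e^{\theta Z}\le-\theta d\,\BE e^{\theta Z}+\theta\,\BE\bigl[(U+3d)e^{\theta\kappa(U+3d)}\bigr].
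\]
Since $Z(0)=0$, the Cauchy--Schwarz inequality and \eqref{eq-U} give, for all $t$,
\[
\BE e^{\theta Z(t)}\le C\Bigl(1+\frac{\sqrt{n_j}}d\Bigr)e^{3\theta\kappa d+8\kappa^4\theta^2n_j}
\le C\Bigl(1+\frac1{\eps\sqrt{n_j}}\Bigr)e^{\theta\eps n_j/8}.
\]
By \eqref{eq-XZ} and \eqref{eq-offered}, the event in the proposition forces $Z$ or $U$ to be at least $\eps n_j/4+z/2$. Markov's inequality, applied to $e^{\theta Z}$ and $e^{\theta U}$, finishes the proof.
\end{proof}

\subsection{Completion of the proof}

(i) We have $Q_j\le(X_j-R-n_j)^++R$. By Lemma~\ref{lem-offered} and Proposition~\ref{prop-pool}, it suffices to show that $\BP\{R(t)>0\}$ and $\BE R(t)$ both have upper limit at most $(\eps/N)^{10}$.

Count period $-1$ as inaccurate. By Proposition~\ref{prop-safe}, $\chi$ can be nonzero only during the $K+1$ periods that follow an inaccurate one. Let $t$ lie in period $k$, and let $S_l$ be the number of inaccurate periods among $k-l,\dots,k-1$. Put $Y=2\kappa N(K+1)/d$ and $Y'=Y+K+2$. If $\lfloor(t-s)/T\rfloor=l$, then
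\[
\int_s^t(2\kappa N\chi-d)\le dT\,(YS_{l+K+2}-l).
\]
Suppose $R(t)>0$. Take $s$ attaining the supremum, and let $z=S_{l+K+2}$. Then $z\ge1$, $l<Yz$ and $R(t)\le dTYz$. Thus the event $F_z=\{S_{\lfloor Y'z\rfloor}\ge z\}$ occurs, and so
\[
\{R(t)>0\}\subset\bigcup_{z\ge1}F_z,\qquad R(t)\le dTY\sum_{z\ge1}z\,\mathbf 1_{F_z}.
\]
For small $c_1$ we have $Y'\le e^{3L}$ and $dTY\le e^{6L}$. Let $p=e^{-40L}$. If $Y'z\le k$, Lemma~\ref{lem-acc} gives
\[
\BP(F_z)\le\binom{\lfloor Y'z\rfloor}zp^z\le(eY'p)^z\le e^{-36Lz}.
\]
If $z>k/Y'$ and $z\ge2$, period $-1$ may be among those counted, and $\BP(F_z)\le(2eY'p)^{z-1}$. The total contribution of these terms vanishes as $k\to\infty$. Hence both upper limits are at most $4e^{-30L}\le(\eps/N)^{10}$.

(ii) Use the same routing rule with $T=1/\eta$, taking as plan $k$ an optimal flow for $(\lambda^k,m^k)$. The condition $\eps\ge C\sqrt v$ gives \eqref{eq-drift}. Every plan is safe, so $R\equiv0$, and Lemma~\ref{lem-offered} and Proposition~\ref{prop-pool} apply as before. \qed

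\section{Proof of Theorem~\ref{th-lower}}\label{sec-lower}

All mean service times in this section lie in $[1,9]$, and all constants are absolute.

\subsection{Proof of (i)}

Take $m_{ij}=1$ and $\lambda_i=(1-\eps)\sum_{j\in\CS(i)}n_j/|\CC(j)|$. Under any policy, the total number of customers stochastically dominates that in an $M/M/N$ queue with load $1-\eps$. The stationary mean queue length of the latter is $(1-\eps)/\eps$ times its probability of waiting. That probability is bounded away from $0$ for $\eps\le\min\{1/2,N^{-1/2}\}$: it is decreasing in $\eps$, and it has a positive limit when $\eps=N^{-1/2}$ and $N\to\infty$ \cite{HW}. \qed

\subsection{Proof of (ii)}

We build an environment that alternates between two optimal allocations holding different amounts of work in service. A time-dependent version of the dual argument for the SPP then shows that no policy can follow it.

\emph{Two allocations.}
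Choose an activity $(i_0j_0)$ on a cycle. Let $\nu_i=2$ for $i=i_0$ and $\nu_i=1$ otherwise. Let $a_j=4$ for $j=j_0$ and $a_j=2$ otherwise. Put $m^\circ_{ij}=\nu_ia_j$. Let $s_{ij}$ alternate between $+1$ and $-1$ along the cycle, with $s_{i_0j_0}=1$, and vanish off the cycle. Define
\[
f^\pm_{ij}=\frac{n_j}{a_j|\CC(j)|}\pm\frac n{4D}s_{ij}\ge0,\qquad
W^\pm=\sum_{(ij)}m^\circ_{ij}f^\pm_{ij},\qquad\Sigma=\sum_j\frac{n_j}{a_j}\le N .
\]
The vectors $f^+$ and $f^-$ have the same sum at each class, and both sum to $n_j/a_j$ at pool $j$. Since $\sum s_{ij}m^\circ_{ij}=2$, we have $W^+-W^-=n/D=\zeta N$.

\emph{The environment.}
Let $h=c'\zeta$, where $c'$ is a small constant. Let $\omega=\sqrt{v/(16h)}$ and $\delta=h\omega$. If the constant in the theorem is small enough, its assumptions give $\omega\le h$ and $\eps\le c'\delta\zeta$. Put
\[
m_{ij}(t)=m^\circ_{ij}(1-\delta m^\circ_{ij}\cos\omega t),\qquad
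\lambda_i(t)=(1-\eps)\sum_j\frac{a_jf^\pm_{ij}}{m_{ij}(t)},
\]
where $\pm$ is the sign of $\cos\omega t$. The two choices of sign give the same $\lambda_i(t)$ when $\cos\omega t=0$. The logarithms of all parameters are therefore Lipschitz with constant $16\delta\omega=v$. The summands of $\lambda_i(t)$ form a flow that loads each pool to $1-\eps$. So the environment is admissible.

Let $\varphi(t)=1+h\sin\omega t$. Using $1/(1-z)\ge1+z$, we get
\[
\sum_i\nu_i\lambda_i(t)\ge(1-\eps)(\Sigma+\delta W^\pm\cos\omega t).
\]
The function $W^\pm\cos\omega t\,\sin\omega t$ is odd in $t$. Hence the average of $\varphi\sum_i\nu_i\lambda_i$ over one cycle of length $2\pi/\omega$ is at least
\begin{equation}\label{eq-avg}
(1-\eps)(\Sigma+\delta\zeta N/\pi).
\end{equation}

\emph{Accounting.}
Charge a customer at rate $\varphi(t)/a_j$ while it is in service in pool $j$. The expected total charge of the customers who start service by time $H$ is at most $\Sigma\int_0^H\varphi+CN$.

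Consider a class $i$ customer who arrives at time $t$ and starts service in pool $j$ at time $t+w$. Write $m=m_{ij}(t)$. We have $\varphi'=\delta\cos\omega t$ and $|\varphi''|\le\delta\omega$. The expected charge of this customer, given the history up to its start, is
\begin{align*}
\frac1{a_j}\int_0^\infty\varphi(t+w+z)e^{-z/m}\,dz
&\ge\frac{m\varphi(t)+m^2\delta\cos\omega t}{a_j}-C\delta(\omega+w)\\
&\ge\nu_i\varphi(t)-C\delta(h+\omega+w).
\end{align*}
In the second line the terms $\mp\delta(m^\circ_{ij})^2\cos\omega t$ have cancelled, and the remainder is $O(\delta h+\delta^2)$. The bound no longer depends on the pool. The waiting times of the customers who start by time $H$ sum to at most $\int_0^HQ$. Consequently
\[
\int_0^H\varphi\sum_i\nu_i\lambda_i-C\delta(h+\omega)NH-C\delta\int_0^H\BE Q-C\,\BE Q(H)\le\Sigma\int_0^H\varphi+CN .
\]
If $\ov Q<\infty$, then $\BE Q(H)$ is bounded along some sequence $H\to\infty$. Divide by $H$, pass to the limit along this sequence, and use \eqref{eq-avg}:
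\[
C\delta\ov Q\ge\frac{\delta\zeta N}{2\pi}-\eps N-C\delta(h+\omega)N .
\]
For small $c'$ the right side is at least $\delta\zeta N/(4\pi)$. \qed

\subsection{Proof of (iii)}

\emph{The environment.}
Let $\delta=e^{-160}$, and put
\[
\Delta=\Bigl(\frac{\delta Dv}{8n}\Bigr)^{1/3}\le\frac12,\qquad\tau=\frac{4\Delta}v,\qquad b=\lceil\Delta^{-2}\rceil .
\]
We assume $\eps\le\Delta/16$. Divide time into windows of length $\tau$. Let $\varphi(t)$ be the tent function that equals $0$ at the ends of each window and $1$ at its midpoint. For each window draw an independent uniform bijection $\pi$ from classes to pools, and in that window put
\[
m_{ij}(t)=2\bigl(1-\Delta\varphi(t)\mathbf 1\{j=\pi(i)\}\bigr),\qquad
\lambda_i(t)=\frac{(1-\eps)n}{2(1-\Delta\varphi(t))}.
\]
Every realization is $(v,\eps)$-admissible, as one sees by sending class $i$ to pool $\pi(i)$. The arrival rates do not depend on the bijections.

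Let $A$ be the mean number of arrivals of one class in one window. Then $n\tau/4\le A\le n\tau=\delta D/(2\Delta^2)$. So for large $D_0$,
\begin{equation}\label{eq-A}
64b\le A,\qquad2A\le\delta Db .
\end{equation}

\emph{A blind policy finds few of the fast activities.}
Fix a window, and consider only the customers who arrive in it. Say that class $i$ is \emph{found} if at least $b$ of its customers are eventually served in pool $\pi(i)$. Let $Y$ be the number of classes found. Condition on the other bijections and on all arrival times, and suppose that no class has more than $2A$ arrivals in the window. We claim that
\begin{equation}\label{eq-found}
\BP\{Y\ge D/16\}\le e^{-D}.
\end{equation}

Let $\BP_1$ be the law under which the values $\pi(i)$ are instead independent and uniform. Then $\BP\le(D^D/D!)\,\BP_1\le e^D\BP_1$. Let $\BP_0$ be the modification of $\BP_1$ in which the first $b$ of these customers served on each activity have mean service time $2$. In the analysis we reveal each service time when the service starts.

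The likelihood ratio $d\BP_1/d\BP_0$ is a product of at most $Db$ factors. Each factor compares exponential laws with means $2(1-z)$ and $2$, for some $0\le z\le\Delta$. Its conditional second moment under $\BP_0$ is $1/(1-z^2)\le e^{2\Delta^2}$. So the likelihood ratio has second moment at most $e^{4D}$.

Say that a \emph{test} occurs when an activity $(ij)$ receives its $b$-th customer and class $i$ has not yet been found. At that moment we reveal whether $j=\pi(i)$. By \eqref{eq-A}, each class has at most $\delta D$ tests. Under $\BP_0$, until class $i$ is found, $\pi(i)$ is conditionally uniform on the pools not yet tested for $i$. So there are at most $\delta D^2$ tests, and each succeeds with conditional probability at most $2/D$. Hence
\[
\BE_0\,\delta^{-Y}\le\Bigl(1+\frac2{\delta D}\Bigr)^{\delta D^2}\le e^{2D},\qquad
\BP_0\{Y\ge D/16\}\le e^{2D}\delta^{D/16}=e^{-8D}.
\]
The Cauchy--Schwarz inequality gives $\BP_1\{Y\ge D/16\}\le e^{-2D}$, and \eqref{eq-found} follows.

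Let $G$ be the number of customers of the window who are served in their fast pool $\pi(i)$. Except with probability $e^{-D}+De^{-A/3}$, we have $G\le DA/8+Db\le9DA/64$. Also $G$ never exceeds the total number of arrivals, which is Poisson with mean $DA$. Since $A\ge\delta D/2$, for large $D_0$ we obtain
\begin{equation}\label{eq-G}
\BE G\le DA/4 .
\end{equation}

\emph{Accounting.}
Over one window, $2A-2\Delta\int\lambda_i\varphi=(1-\eps)n\tau$. Moreover $\int\lambda_i\varphi\ge A/2$, because $\lambda_i$ is an increasing function of $\varphi$ and $\varphi$ has average $1/2$. With \eqref{eq-G},
\[
2DA-2\Delta\,\BE G\ge D\bigl((1-\eps)n\tau+\Delta A/2\bigr)\ge Dn\tau(1+\Delta/16).
\]
The expected total service time of the customers who start by time $H$ is therefore at least
\[
\lfloor H/\tau\rfloor Dn\tau(1+\Delta/16)-2\,\BE Q(H).
\]
It is also at most $DnH+2Dn$. So $\BE Q(H)$, averaged over the random environment, grows linearly in $H$. In each environment, $H^{-2}\int_0^H\BE Q\le Dn$. By Fatou's lemma, this quantity has a positive upper limit in at least one environment, and there $\ov Q=\infty$. \qed

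\section{Proof of Corollary~\ref{cor}}\label{sec-cor}

The set of admissible environments shrinks as $\eps$ grows. So a value of $\eps$ at which \eqref{eq-goal} cannot be guaranteed is a lower bound on the critical spare capacity. In the other direction, \eqref{eq-mean} implies \eqref{eq-goal} once $\eps\ge Cn^{-1/2}$, and for such $\eps$ we have $\log(ND/\eps)\le C\log(2ND)$.

(b) The upper bounds follow from Theorem~\ref{th-upper}. For the lower bounds, apply Theorem~\ref{th-lower}(i) to a single pool of $n$ servers, part (ii) to the complete bipartite graph with two classes and two pools of $n$ servers, and part (iii) as stated. If $D<D_0$, the third term is dominated by the first two, by \eqref{eq-amgm}.

(a) For a graph with a cycle, the upper bound follows from Theorem~\ref{th-upper}(i) and \eqref{eq-amgm}, since $r^{-1/6}\log r$ is bounded. The lower bound follows from Theorem~\ref{th-lower}(i) and (ii), since $\zeta$ is bounded away from $0$.

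For a forest we use the leaf elimination that defines the LAP equilibrium point in \cite{SY12}. Start with demands $\lambda_i(t)$ and capacities $(1-\eps)n_j$. In a fixed order, take a leaf, put on its activity the largest flow allowed by the remaining demand and capacity, and delete that activity. Each step preserves feasibility. If the leaf is a class, the choice is forced. If it is a pool, filling it can only relieve the other pools. The result is a flow $x(t)$ with $\sum_im_{ij}(t)x_{ij}(t)\le(1-\eps)n_j$.

This flow is obtained by a fixed number of Lipschitz operations, so it is $O(rv)$-Lipschitz in $t$. Route with probabilities $x_{ij}(t)/\lambda_i(t)$, and call all customers regular. Then $a(t)\le n_j$ and $\ov X(t)\le(1-\eps)n_j+O(rv)$. So \eqref{eq-offered} holds when $\eps$ exceeds a large multiple of $v$. Proposition~\ref{prop-pool}, with $R\equiv0$, then gives \eqref{eq-goal} when $\eps$ also exceeds a large multiple of $r^{-1/2}$. \qed

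\begin{thebibliography}{99}

\bibitem{AL} N.~Abe and P.~M.~Long. Associative reinforcement learning using linear probabilistic concepts. \emph{Proc. ICML}, 1999.

\bibitem{AB} J.-Y.~Audibert and S.~Bubeck. Minimax policies for adversarial and stochastic bandits. \emph{Proc. COLT}, 2009.

\bibitem{ACFS} P.~Auer, N.~Cesa-Bianchi, Y.~Freund and R.~E.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.} 32 (2002), 48--77.

\bibitem{BGZ} O.~Besbes, Y.~Gur and A.~Zeevi. Stochastic multi-armed-bandit problem with non-stationary rewards. \emph{Proc. NIPS}, 2014.

\bibitem{EMW} S.~G.~Eick, W.~A.~Massey and W.~Whitt. The physics of the $M_t/G/\infty$ queue. \emph{Oper. Res.} 41 (1993), 731--742.

\bibitem{GS} D.~Gamarnik and A.~L.~Stolyar. Multiclass multiserver queueing system in the Halfin--Whitt heavy traffic regime: asymptotics of the stationary distribution. \emph{Queueing Syst.} 71 (2012), 25--51.

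\bibitem{GBL} D.~Goldsztajn, S.~C.~Borst and J.~S.~H.~van Leeuwaarden. Learning and balancing unknown loads in large-scale systems. arXiv:2012.10142.

\bibitem{HW} S.~Halfin and W.~Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.} 29 (1981), 567--588.

\bibitem{HL} J.~M.~Harrison and M.~J.~L\'opez. Heavy traffic resource pooling in parallel-server systems. \emph{Queueing Syst.} 33 (1999), 339--368.

\bibitem{HAP} H.~Hmedi, A.~Arapostathis and G.~Pang. On system-wide safety staffing of large-scale parallel server networks. arXiv:2009.01942.

\bibitem{HGH} J.~Huang, L.~Golubchik and L.~Huang. Queue scheduling with adversarial bandit learning. arXiv:2303.01745.

\bibitem{LJL} S.~Liu, J.~Jiang and X.~Li. Non-stationary bandits with knapsacks. arXiv:2205.12427.

\bibitem{SX} D.~Simchi-Levi and Y.~Xu. Bypassing the monster: a faster and simpler optimal algorithm for contextual bandits under realizability. \emph{Math. Oper. Res.} 47 (2022).

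\bibitem{S15a} A.~L.~Stolyar. Diffusion-scale tightness of invariant distributions of a large-scale flexible service system. \emph{Adv. Appl. Probab.} 47 (2015). arXiv:1301.5838.

\bibitem{S15b} A.~L.~Stolyar. Tightness of stationary distributions of a flexible-server system in the Halfin--Whitt asymptotic regime. \emph{Stoch. Syst.} 5 (2015).

\bibitem{ST} A.~L.~Stolyar and T.~Tezcan. Control of systems with flexible multi-server pools: a shadow routing approach. \emph{Queueing Syst.} 66 (2010), 1--51.

\bibitem{SY12} A.~L.~Stolyar and E.~Yudovina. Tightness of invariant distributions of a large-scale flexible service system under a priority discipline. \emph{Stoch. Syst.} 2 (2012). arXiv:1201.2978.

\bibitem{SY13} A.~L.~Stolyar and E.~Yudovina. Systems with large flexible server pools: instability of ``natural'' load balancing. \emph{Ann. Appl. Probab.} 23 (2013). arXiv:1012.4140.

\bibitem{YSY} Z.~Yang, R.~Srikant and L.~Ying. Learning while scheduling in multi-server systems with unknown statistics: MaxWeight with discounted UCB. arXiv:2209.01126.

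\end{thebibliography}

\end{document}
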